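# Crossover designs under dropout: an equivalence theorem for the expected criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** When subjects drop out of a crossover trial, the information matrix $C_d$ is random, and the natural objective is $\mathbb E\,\Phi(C_d/n)$. Zheng (2013) characterized the approximate designs that are universally optimal for a deterministic surrogate of this objective. We treat the objective itself, for exact designs, arbitrary within-subject covariance and arbitrary patterns of missing periods. For smooth criteria, including $A$ and $D$, we give matching upper and lower bounds on the regret of every exact design, down to order $n^{-2}$. This yields necessary and sufficient conditions for universal optimality to within $O(n^{-2})$, and this rate cannot be improved in general. Zheng's equations alone are not sufficient: in a broad range of cases, symmetric designs have regret at least a constant times $n^{-1}$.

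## 1. Previous results and what is new

Without dropout, Kushner [6] characterized the approximate crossover designs that are universally optimal in Kiefer's sense [5] by a system of linear equations.

Low, Lewis and Prescott [8] proposed maximizing the expected criterion under random dropout, and searched numerically in small cases. The papers [1, 9, 12] construct designs that remain optimal or efficient when the last periods are lost.

The strongest general result I know is Theorem 4 of Zheng [13]. He assumes monotone dropout and uncorrelated (or type-H) errors. He replaces the blocks of the information matrix by their expectations, and characterizes by linear equations the approximate designs that are universally optimal for this surrogate. He also shows that a symmetric solution always exists. He describes the expected criterion itself as intractable, and bounds efficiency for it through a gap function evaluated numerically for each design.

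In regression, Imhof, Song and Wong [4] optimize the expected information, and Lee, Biedermann and Mitra [7] refine this using Taylor approximations. We also use a Taylor expansion, with an error bound uniform enough to compare all exact designs. For deterministic smooth criteria, the $n^{-2}$ loss from rounding goes back to Pukelsheim and Rieder [11].

The following results are new. All of them concern exact designs and the expected criterion.

- **Theorem 1** gives the optimal value to within $O(n^{-2})$, and a two-sided regret bound for every design.
- **Theorem 2** is the equivalence theorem. A design must solve the linear equations and also minimize four explicit functions.
- **Theorem 3** shows that, in Zheng's model with $p\le t$, this is possible for almost every dropout law. It also gives a case where it is impossible.
- **Theorem 4** shows that our designs can have regret smaller than that of Zheng's symmetric designs by a factor of order $n$, and that the rate $n^{-2}$ is best possible.
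- **Section 7** treats the $T$- and $E$-criteria and gives some exactly optimal designs.

Our constants depend on the model and the criterion, and we do not compute them. The design problem is reduced to a finite-dimensional minimization that does not involve $n$. We make no claim about its computational cost for large $p$ and $t$.

## 2. Setting and main theorems

### The model

There are $n$ subjects, $t\ge2$ treatments and $p\ge3$ periods. (Proposition 7 covers $p=2$.) A subject given the sequence $s\in\{1,\dots,t\}^p$ has mean response
$$\varsigma\mathbf 1+\pi+T_s\tau+F_s\gamma$$
and known covariance $\Sigma>0$. Different subjects are independent. Here $\varsigma$ is a fixed subject effect, $\pi$ contains the period effects, and $T_s$ is the $p\times t$ treatment incidence matrix. The carryover matrix is $F_s=ST_s$, where $Se_j=e_{j+1}$ for $j<p$ and $Se_p=0$.

Each subject is observed on a random set $O$ of periods. These sets are i.i.d. and independent of the design and the responses. We assume that all periods are observed with positive probability. Put
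$$W=\Sigma_O^{-1}-\frac{\Sigma_O^{-1}\mathbf 1\mathbf 1'\Sigma_O^{-1}}{\mathbf 1'\Sigma_O^{-1}\mathbf 1},\qquad A=\mathbb EW,\qquad D=W-A,$$
where $W$ is padded with zeros to size $p\times p$, and $W=0$ if $O$ is empty. The kernel of $A$ is spanned by $\mathbf 1$.

Write $J_k=\mathbf 1_k\mathbf 1_k'$, $B_k=I_k-J_k/k$ and $B=B_t$. **Zheng's model** is the case $\Sigma=I$ and $O=\{1,\dots,l\}$, with $\Pr(l=k)=a_k$. In that case $W=B^{(l)}$, which denotes $B_l$ padded with zeros.

Let $\mathcal H$ be the space of symmetric $t\times t$ matrices with zero row sums. Matrix norms and inner products are Frobenius. A **criterion** is a real function $\Phi$ on the nonnegative definite matrices in $\mathcal H$ that satisfies Kiefer's conditions: it is concave, invariant under relabelling of treatments, and nondecreasing along rays from $0$.

An exact design $d$ gives sequence $s$ to $n_s$ subjects. Put $P_d=(n_s/n)_s$, and let $C_d$ be its random information matrix for $\tau$. Define
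$$\phi_\Phi(d)=\mathbb E\,\Phi(C_d/n),\qquad \operatorname{Reg}_\Phi(d)=\max_{d'}\phi_\Phi(d')-\phi_\Phi(d),$$
where the maximum is over all exact designs with $n$ subjects.

A **rounding** of a probability vector $P=(p_s)$ is an exact design with $|n_s-np_s|<1$ for all $s$. An **orbit** is a class of sequences under relabelling of treatments. We call $P$ **symmetric** if it is constant on orbits.

### The linear equations

Following Kushner, put
$$q_s(x)=\operatorname{tr}\,B(T_s+xF_s)'A(T_s+xF_s)B,\qquad y^*=\min_x\max_s q_s(x).$$
The first row of $F_sB$ is zero and the second is not, so each $q_s$ is strictly convex. The minimizer $x^*$ is therefore unique. Define
$$\mathcal T=\{s:q_s(x^*)=y^*\},\qquad c=\frac{y^*}{t-1},\qquad L=I+x^*S,$$
$$R_s=LT_sB,\qquad N_s=[\,B_p,\ F_sB\,],$$
$$H_s=R_s'AR_s,\qquad K_s=N_s'AR_s,\qquad M_s=N_s'AN_s.$$
Let $H(P),K(P),M(P)$ be the averages of these matrices under $P$. We regard them as operators on contrast spaces. In particular, $M(P)$ acts on $\mathbf 1_p^\perp\oplus\mathbf 1_t^\perp$, and its inverse is taken there.

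Let $\mathcal P$ be the polytope of probability vectors satisfying
$$H(P)=cB,\qquad K(P)=0. \tag{1}$$
Taking traces shows that each $P\in\mathcal P$ is supported on $\mathcal T$ and satisfies
$$\sum_s p_sq_s'(x^*)=0. \tag{2}$$
In Zheng's model, (1) is his system of equations with its $n$-dependent coefficients replaced by their limits. Lemma 1 shows that $\mathcal P$ is nonempty and that $M(P)$ is invertible on it.

### Four functions

We use the orthogonal decomposition $\mathcal H=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$, where
$$\mathcal H_0=\mathbb RB,\qquad \mathcal H_1=\{B\operatorname{diag}(z)B:z\perp\mathbf 1\},\qquad \mathcal H_2=\{X\in\mathcal H:\operatorname{diag}X=0\}.$$
Let $\Pi_j$ be the projection onto $\mathcal H_j$. The nonzero summands are the inequivalent irreducible representations $(t)$, $(t-1,1)$ and $(t-2,2)$ of the symmetric group. Put
$$\Omega_s=\mathbb E[DR_sR_s'D],\qquad V(P)=\sum_sp_sN_s'\Omega_sN_s,$$
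and define
$$\kappa(P)=\operatorname{tr}\big(M(P)^{-1}V(P)\big),\qquad v_j(P)=\sum_sp_s\,\mathbb E\|\Pi_j(R_s'DR_s)\|^2\quad(j=0,1,2).$$
Each $v_j$ is linear and depends only on the total weights of the orbits.

Suppose that $\Phi$ is $C^4$ near $cB$. By invariance and Schur's lemma,
$$\Phi(cB+X)=\Phi(cB)+b\operatorname{tr}X-\tfrac12\sum_{j=0}^2b_j\|\Pi_jX\|^2+O(\|X\|^3), \tag{3}$$
with $b,b_j\ge0$. We call such a $\Phi$ **regular** if $b,b_1,b_2>0$, ignoring the coefficients of zero summands. The $A$- and $D$-criteria are regular, as are all power means of the eigenvalues with finite exponent below $1$. Put
$$\Lambda_\Phi=b\,\kappa+\tfrac12\sum_jb_jv_j,\qquad \Lambda_\Phi^*=\min_{\mathcal P}\Lambda_\Phi .$$

### Results

Let $u(P)=\sum_{s\notin\mathcal T}p_s$. Let $P^\circ$ be the point of $\mathcal P$ nearest to $P$, and let $\rho(P)=\|P-P^\circ\|$. Constants in $O(\cdot)$ and $\asymp$ may depend on the model and on $\Phi$, but not on $n$.

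**Theorem 1.** For every regular $\Phi$,
$$\max_d\phi_\Phi(d)=\Phi(cB)-\Lambda^*_\Phi/n+O(n^{-2}).$$
Uniformly over all $n$ and all exact designs $d$ with $n$ subjects,
$$\operatorname{Reg}_\Phi(d)+\frac1{n^2}\ \asymp\ u(P_d)+\rho(P_d)^2+\frac{\Lambda_\Phi(P_d^\circ)-\Lambda_\Phi^*}{n}+\frac1{n^2}. \tag{4}$$

In particular, for large $n$, every exactly optimal design uses only sequences in $\mathcal T$, and its vector of counts is within bounded distance of $n\mathcal P$.

Call a sequence $(d_n)$ of $n$-subject designs **second-order universally optimal** if $\operatorname{Reg}_\Phi(d_n)=O(n^{-2})$ for every regular $\Phi$.

**Theorem 2.** A sequence $(d_n)$ is second-order universally optimal if and only if the following three conditions hold.

1. For large $n$, $d_n$ uses only sequences in $\mathcal T$.
2. $\sum_s n_sH_s=ncB+O(1)$ and $\sum_sn_sK_s=O(1)$.
3. For each $h\in\{\kappa,v_0,v_1,v_2\}$, $h(P_{d_n})=\min_{\mathcal P}h+O(1/n)$.

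If the four functions have a common minimizer on $\mathcal P$, its roundings form such a sequence. Otherwise there are four regular criteria and an $\eta>0$ such that, for large $n$, every design has regret at least $\eta/n$ for one of them.

**Theorem 3.** Consider Zheng's model.

(a) If $3\le p\le t$, second-order universally optimal designs exist for Lebesgue-almost every dropout law. They are obtained by rounding any minimizer of $\kappa$ on $\mathcal P$.

(b) They do not exist if $t=5$, $p=12$ and the law of $l$ has support $\{8,12\}$.

**Theorem 4.** In Zheng's model, let $4\le p\le t-2$, $a_p\ge\frac12$ and $a_2+\dots+a_{p-1}>0$.

(a) The roundings of any minimizer of $\kappa$ on $\mathcal P$ are second-order universally optimal.

(b) If every limit point of $(P_{d_n})$ is symmetric, then $\liminf n\operatorname{Reg}_\Phi(d_n)>0$ for every regular $\Phi$. This applies to roundings of Zheng's symmetric surrogate-optimal designs.

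(c) No sequence of designs has regret $o(n^{-2})$ for every regular $\Phi$, even along a subsequence. In particular, for all large $n$, no design is exactly optimal for all criteria.

## 3. Deterministic estimates

Every criterion is monotone in the Loewner order. Indeed, for $C,C'\ge0$ and $0<\lambda<1$,
$$\Phi(C+C')\ge(1-\lambda)\Phi\Big(\frac{C}{1-\lambda}\Big)+\lambda\Phi\Big(\frac{C'}{\lambda}\Big)\ge(1-\lambda)\Phi(C)+\lambda\Phi(C'),$$
and we let $\lambda\to0$. Hence $\Phi$ is bounded on bounded sets. Averaging over relabellings shows that $cB$ maximizes $\Phi$ on
$$\mathcal C=\{C\in\mathcal H:C\ge0,\ \operatorname{tr}C\le y^*\}.$$

Let $Z_s=[R_s,N_s]$. If subject $i$ has sequence $s(i)$ and weight matrix $W_i$, put
$$\hat G=\frac1n\sum_{i=1}^nZ_{s(i)}'W_iZ_{s(i)}=\begin{pmatrix}\hat H&\hat K'\\ \hat K&\hat M\end{pmatrix},\qquad G(P)=\sum_sp_sZ_s'AZ_s .$$
Then $\mathbb E\hat G=G(P_d)$, and
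$$C_d/n=\hat H-\hat K'\hat M^+\hat K.$$
To see the latter, note that $W\mathbf 1=0$ and that $F_s\mathbf 1$ is absorbed by the period effects. Also, adding nuisance columns to the treatment columns does not change a Schur complement.

Put $C(P)=H(P)-K(P)'M(P)^+K(P)$ and $f(P)=\Phi(C(P))$. Then
$$y^*-\operatorname{tr}C(P)=\sum_sp_s\big(y^*-q_s(x^*)\big)+\operatorname{tr}\big(K'M^+K\big)\ge0. \tag{5}$$
The Schur complement is concave [10, Chapter 3], so Jensen's inequality gives
$$\phi_\Phi(d)\le f(P_d)\le\Phi(cB). \tag{6}$$

**Lemma 1.** We have $c>0$. Every symmetric $P$ supported on $\mathcal T$ and satisfying (2) lies in $\mathcal P$, and such a $P$ exists. Moreover, $M(P)>0$ for every $P\in\mathcal P$.

*Proof.* The average of $q_s(x^*)$ over all sequences is $(1-1/t)\operatorname{tr}(L'AL)>0$. Hence $c>0$.

The point $x^*$ minimizes $\max_sq_s$, so $0$ is a convex combination of the slopes $q_s'(x^*)$ with $s\in\mathcal T$. The weights can be symmetrized. For any symmetric $P$, we have $\sum p_sR_s=0$, and both $H(P)$ and $\sum p_sBF_s'AR_s$ are multiples of $B$. If $P$ is supported on $\mathcal T$ and satisfies (2), the traces of these two matrices are $y^*$ and $0$. This gives (1).

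Now take any $P\in\mathcal P$, and let $\mu_j$ be the law of $s_j$ under $P$. The period block of $K(P)=0$ says that $\sum p_sR_s$ has equal rows. Thus, writing $x=x^*$,
$$(\mu_j-\mathbf 1/t)+x(\mu_{j-1}-\mathbf 1/t)=\mu_1-\mathbf 1/t\qquad(2\le j\le p).$$
We claim that $\mu_1$ or $\mu_2$ has full support. Suppose that $\mu_1(i)=0$. Then $\mu_2(i)=x/t$ and $\mu_3(i)=x(1-x)/t$, so $0\le x\le1$. If $x=0$, treatment $i$ never occurs and $H(P)_{ii}=0$, contrary to $c>0$. Hence $x>0$, and $\mu_2=(1-x)\mu_1+x\mathbf 1/t$ has full support.

Let $(\pi,\gamma)$ be a pair of contrasts in the kernel of $M(P)$. For every $s$ in the support of $P$, the vector $\pi+F_s\gamma$ is constant, and so equals $\pi_1\mathbf 1$. Hence $\gamma_{s_1}$ and $\gamma_{s_2}$ do not depend on $s$. By the claim, $\gamma$ is constant. Therefore $\gamma=0$ and $\pi=0$. ∎

**Lemma 2.** Uniformly over probability vectors $P$,
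$$y^*-\operatorname{tr}C(P)+\|C(P)-cB\|^2\asymp u(P)+\rho(P)^2 .$$
If $\Phi$ is regular, both sides are also $\asymp\Phi(cB)-f(P)$.

*Proof.* Hoffman's theorem [3] bounds the distance to a nonempty polyhedron by a constant times the violation of its defining constraints. It gives
$$\rho(P)\asymp\|H(P)-cB\|+\|K(P)\|. \tag{7}$$
The matrix $M$ is bounded and its range contains the columns of $K$. By (5), $y^*-\operatorname{tr}C$ is therefore at least a constant times $u+\|K\|^2$. Again by (5),
$$\|H-cB\|\le\|C-cB\|+y^*-\operatorname{tr}C=O(\|C-cB\|).$$
This proves the lower bound. The upper bound holds near $\mathcal P$ because $M^{-1}$ is bounded there. It holds away from $\mathcal P$ because the left side is bounded.

For regular $\Phi$, (3) gives
$$\Phi(cB)-\Phi(C)\asymp y^*-\operatorname{tr}C+\|C-cB\|^2$$
for $C\in\mathcal C$ near $cB$. Concavity along segments from $cB$ extends the lower bound to all of $\mathcal C$. Boundedness extends the upper bound. ∎

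## 4. Proofs of Theorems 1 and 2

Let $\Psi(G)$ denote $\Phi$ evaluated at the Schur complement of $G$, and let $\zeta_s=Z_s'DZ_s$.

**Lemma 3.** Let $\Phi$ be regular. There is a compact neighbourhood $\mathcal N$ of $\mathcal P$ in the simplex such that, uniformly over exact designs with $P=P_d\in\mathcal N$,
$$\phi_\Phi(d)=f(P)-\frac{\tilde\Lambda(P)}n+\frac{r(P)}{n^2}+o(n^{-2}). \tag{8}$$
Here $r$ is continuous, and
$$\tilde\Lambda(P)=-\tfrac12\sum_sp_s\,\mathbb E\,\Psi''(G(P))[\zeta_s,\zeta_s].$$
The function $\tilde\Lambda$ is $C^2$, is invariant under relabelling, and equals $\Lambda_\Phi$ on $\mathcal P$.

*Proof.* By Lemma 1, we can choose $\mathcal N$ so that $\Psi$ is $C^4$ on a neighbourhood of $G(\mathcal N)$.

The matrix $\Xi=\hat G-G(P)$ is an average of $n$ independent, bounded, centred matrices. Put $m_j(P)=\sum p_s\mathbb E\zeta_s^{\otimes j}$. Then
$$\mathbb E\Xi=0,\qquad \mathbb E\Xi^{\otimes2}=\frac{m_2}n,\qquad \mathbb E\Xi^{\otimes3}=\frac{m_3}{n^2},\qquad \mathbb E\Xi^{\otimes4}=\frac{3\operatorname{Sym}(m_2\otimes m_2)}{n^2}+O(n^{-3}).$$
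Expand $\Psi(G(P)+\Xi)$ to fourth order. Given $\epsilon>0$, there is a $\delta>0$, independent of $P$, such that the remainder is at most $\epsilon\|\Xi\|^4$ in absolute value when $\|\Xi\|\le\delta$. The remainder is always bounded, and $\Pr(\|\Xi\|>\delta)$ is exponentially small by Hoeffding's inequality. Taking expectations gives (8). The smoothness and invariance of $\tilde\Lambda$ follow from its formula.

For $P\in\mathcal P$, the Schur complement of $G(P)+\Xi$ is
$$cB+\Xi_H-\Xi_K'M(P)^{-1}\Xi_K+O(\|\Xi\|^3),$$
where subscripts denote blocks. By (3),
$$-\tfrac12\Psi''(G(P))[\Xi,\Xi]=b\operatorname{tr}\big(\Xi_K'M(P)^{-1}\Xi_K\big)+\tfrac12\sum_jb_j\|\Pi_j\Xi_H\|^2 .$$
The corresponding blocks of $\zeta_s$ are $R_s'DR_s$ and $N_s'DR_s$. Substituting them gives $\tilde\Lambda(P)=\Lambda_\Phi(P)$. ∎

**Proof of Theorem 1.** For $P=P_d$, put
$$w_n=\Phi(cB)-\Lambda_\Phi^*/n,\qquad e(d)=u(P)+\rho(P)^2+\big(\Lambda_\Phi(P^\circ)-\Lambda^*_\Phi\big)/n .$$
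If $P\in\mathcal N$, Lemma 3 gives
$$w_n-\phi_\Phi(d)=\Phi(cB)-f(P)+\frac{\Lambda_\Phi(P^\circ)-\Lambda_\Phi^*}{n}+O\Big(\frac{\rho(P)}n+\frac1{n^2}\Big).$$
Apply Lemma 2, together with $\rho/n\le\epsilon\rho^2+1/(4\epsilon n^2)$ for a small fixed $\epsilon$. We obtain positive constants with
$$c_1e(d)-c_2n^{-2}\le w_n-\phi_\Phi(d)\le c_3\big(e(d)+n^{-2}\big). \tag{9}$$
If $P\notin\mathcal N$, both $e(d)$ and $\Phi(cB)-\phi_\Phi(d)$ lie between positive constants, by (6) and Lemma 2. Hence (9) holds for all designs, after adjusting the constants.

A rounding of a minimizer of $\Lambda_\Phi$ has $u=0$ and $e(d)=O(n^{-2})$. Since $e(d)\ge0$ for every design, (9) gives $\max_d\phi_\Phi(d)=w_n+O(n^{-2})$. Substituting this in (9) and using $\operatorname{Reg}_\Phi\ge0$ gives (4). ∎

**Proof of Theorem 2.** We first show that all positive ratios $b:b_0:b_1:b_2$ occur. Let $g_\beta(z)=z-\beta z^2/2$ for $z\le1/\beta$, extended by a constant for larger $z$. For $\beta,\epsilon_1,\epsilon_2>0$, put
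$$\Phi(C)=g_\beta(\operatorname{tr}C-y^*)+\sum_{j=1}^2\Big[(1+\epsilon_j)\operatorname{tr}C-\sqrt{\epsilon_j^2(\operatorname{tr}C)^2+\|\Pi_jC\|^2}\,\Big].$$
Each bracket is concave, invariant and homogeneous. It is nonnegative because $\|C\|\le\operatorname{tr}C$. So $\Phi$ is a regular criterion, with
$$b=3,\qquad b_0=(t-1)\beta,\qquad b_j=1/(\epsilon_jy^*)\quad(j=1,2).$$

Suppose that the four functions have no common minimizer. Their compact sets of minimizers then have open neighbourhoods with empty intersection. For each of the four functions, choose a regular criterion in which its coefficient is so dominant that all minimizers of $\Lambda_\Phi$ lie in the corresponding neighbourhood. The sum of the four functions $\Lambda_\Phi-\Lambda_\Phi^*$ is then positive on $\mathcal P$, and hence bounded away from zero. By (4), the sum of the four regrets is at least a constant times $1/n$ for large $n$.

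By (7), condition 2 is equivalent to $\rho(P_{d_n})=O(1/n)$. Under that condition, replacing $P_{d_n}$ by $P_{d_n}^\circ$ does not affect condition 3. Thus conditions 1–3 imply regret $O(n^{-2})$, by (4). They hold for the roundings of a common minimizer.

Conversely, let $(d_n)$ be second-order universally optimal. By (4), $\rho=O(1/n)$ and $u=O(n^{-2})$. Since $nu$ is an integer, $u=0$ for large $n$. This proves conditions 1 and 2.

A common minimizer exists, by the lower bound just proved. Hence $\Lambda_\Phi^*$ is the weighted sum of the four separate minima. Applying (4) to one criterion with all coefficients positive gives condition 3. ∎

## 5. Proof of Theorem 3

In Zheng's model, $q_s=\sum_ka_kq_s^k$, where $q^k_s$ is defined with $B^{(k)}$ in place of $A$. Let $\nu_j=\#\{i<j:s_i=s_j\}$. Since $(T_sBT_s')_{ij}=1_{s_i=s_j}-1/t$, expanding the trace gives
$$q_s^k(x)=q_0^k(x)+2\sum_{j=2}^k\big[x\,1_{s_j=s_{j-1}}-\nu_j\,\omega_{jk}(x)\big]. \tag{10}$$
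Here $\omega_{jk}=(1+x)^2/k$ for $j<k$, $\omega_{kk}=(1+x)/k$, and
$$q_0^k(x)=\frac{k-1}{k}\big[k-2x+(k-1-1/t)x^2\big].$$
Thus $q_0^k$ is the polynomial of a sequence with distinct entries.

### Part (a)

At $x=0$, the maximizing sequences are those with distinct entries, and their slope is negative. Hence $x^*>0$.

Suppose that a treatment occupies two separate runs of $s$. Since $p\le t$, some treatment is unused. Giving it to the later run strictly increases $q_s(x^*)$, by (10). So in every sequence of $\mathcal T$, each treatment used occupies a single run. Call the orbit of a sequence with this property a *pattern*. A pattern is determined by choosing, at each $j\ge2$, whether to continue the current run.

We use the following observation. Let $g,h:\mathbb R\to\mathbb R^p$ be polynomial maps. Suppose that $g$ never vanishes, and that $g(x),h(x)$ are linearly independent for some $x$. Then
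$$\{a:\ a\cdot g(x)=a\cdot h(x)=0\text{ for some }x\}$$
is a null set. Indeed, the finitely many $x$ at which the vectors are dependent each contribute a hyperplane. The other $x$ contribute a one-parameter family of subspaces of codimension two. The set is a cone, so it is also null in the simplex.

Let two patterns $s,s'$ first differ at $j<p$, where $s$ continues a run of length $\nu$ and $s'$ starts a new run. Here $1\le\nu<j$. Put $g_k=(q_s^k-q_{s'}^k)/2$. Then $g_k=0$ for $k<j$, and for some $\epsilon,\epsilon'\in\{0,1\}$,
$$g_j=x-\frac{\nu(1+x)}j,$$
$$g_{j+1}=\Big[x-\frac{\nu(1+x)^2}{j+1}\Big]+\epsilon\Big[x-\frac{(\nu+1)(1+x)}{j+1}\Big]+\epsilon'\Big[\frac{1+x}{j+1}-x\Big].$$
At the root of $g_j$, we have $x/(1+x)=\nu/j$ and $1+x=j/(j-\nu)>(j+1)/j$. All three brackets are then negative. So the vector $g=(g_k)$ never vanishes.

*For almost every $a$, no three patterns tie at any $x$.* Among three patterns, one separates from the other two at some index $j$, and those two separate at some $j'>j$. Take $g$ from the first separation and $h$ from the second. They are independent whenever $g_jh_{j'}\ne0$, so the observation applies.

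*For almost every $a$, no two patterns tie with equal slopes.* If they separate at $j<p$, take $h=dg/dx$. The vectors $g$ and $h$ are independent for some $x$, because $g_j$ has degree one and $g_{j+1}$ has degree two. If they separate at $p$, their slopes differ by $2a_p(1-\nu/p)\ne0$.

So, for almost every $a$, the set $\mathcal T$ is either one orbit or two orbits with different slopes at $x^*$. By (2), the orbit weights are then constant on $\mathcal P$, and so are $v_0,v_1,v_2$. Theorem 2 completes the proof.

### Part (b)

Let $m_k$ be the vector of treatment counts in the first $k$ periods. Put
$$C_k=T_s'B^{(k)}T_s=\operatorname{diag}(m_k)-m_km_k'/k.$$
The value $q_s(0)$ is maximal exactly when
$$m_8=\mathbf 1+\mathbf 1_U,\qquad m_{12}=2\cdot\mathbf 1+\mathbf 1_{U'},\qquad |U|=3,\quad |U'|=2 .$$

The slope of $q_s^k/2$ at $0$ is the number of adjacent repeats in the first $k$ periods, minus $m_k'm_{k-1}/k$. For the sequences above and $k\in\{8,12\}$, the subtracted term lies in $(0,3)$. Every pair $(U,U')$ is realized by a sequence with no adjacent repeats. It is also realized by a sequence with three adjacent repeats in the first eight periods. These two sequences have slopes of opposite signs.

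Hence $x^*=0$. By Lemma 1, for each $o\in\{0,1,2\}$, some member of $\mathcal P$ is supported on sequences with $|U\cap U'|=o$.

The coefficient of $p_s$ in $v_j$ is $a_8a_{12}\|\Pi_j(C_{12}-C_8)\|^2$. The norms $\|\Pi_jC_8\|$ and $\|\Pi_jC_{12}\|$ are constant on $\mathcal T$. So the coefficient is smallest when $\langle\Pi_jC_8,\Pi_jC_{12}\rangle$ is largest.

For $j=1$, this inner product is a positive multiple of the inner product of the centred diagonals. The diagonal of $C_8$ is $3/2$ on $U$ and $7/8$ elsewhere. That of $C_{12}$ is $9/4$ on $U'$ and $5/3$ elsewhere. So the maximum occurs only at $o=2$.

For $j=2$, write $U^c=\{i,i'\}$ and $U'=\{k,k'\}$. For $X\in\mathcal H_2$,
$$\langle X,C_8\rangle=-X_{ii'}/4,\qquad \langle X,C_{12}\rangle=-X_{kk'}/6.$$
The functionals $X\mapsto X_{ii'}$ on $\mathcal H_2$ have equal norms. When $t=5$, different unordered pairs give different functionals. To see this, test them on relabellings of
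$$X_0=(e_1-e_2)(e_3-e_4)'+(e_3-e_4)(e_1-e_2)'. \tag{11}$$
By Cauchy–Schwarz, the maximum occurs only when $U'=U^c$, that is, at $o=0$.

Thus $v_1$ and $v_2$ have no common minimizer, and Theorem 2 applies. ∎

## 6. Proof of Theorem 4

### Part (a)

Put $x=1/(p-1)$, so that $(1+x)/p=x$. Every bracket in (10) is then nonpositive. All the brackets vanish on exactly two orbits, which also appear in [13, Theorem 3]:

- $\langle di\rangle$, in which all entries are distinct;
- $\langle re\rangle$, in which the first $p-1$ entries are distinct and $s_p=s_{p-1}$.

At this $x$,
$$(q_0^k)'(x)=-\frac{2\theta_k}{p-1},\qquad \theta_k=\frac{(k-1)(p-k+1/t)}{k}.$$
So the slope of $\langle di\rangle$ is negative. The slope of $\langle re\rangle$ is larger by $2a_p(p-1)/p$. We have $\theta_k\le p-2$ for $k<p$, and $(p-1)^2/p-\theta_p>p-2$. Since $a_p\ge1/2$, the slope of $\langle re\rangle$ is positive.

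Therefore $x^*=x$ and $\mathcal T=\langle di\rangle\cup\langle re\rangle$. Equation (2) fixes both orbit weights at positive values. The $v_j$ are thus constant on $\mathcal P$, which proves (a). It also follows that $\mathcal P$ has a unique symmetric member $P_0$, and that $P_0$ has support $\mathcal T$.

### Part (b)

It suffices to show that $P_0$ does not minimize $\kappa$. Indeed, suppose that $n\operatorname{Reg}_\Phi(d_n)\to0$ along a subsequence. Then (4) forces a limit point to lie in $\mathcal P$ and to minimize $\Lambda_\Phi$, and hence $\kappa$. A symmetric such limit point must be $P_0$.

On $\langle di\rangle$, we have $R_sR_s'=Q:=L(I-J_p/t)L'>0$ and $\Omega_s=\Omega:=\mathbb E[DQD]$. Put $z=B_pe_p$, so that $Ae_p=a_pz$. Direct calculation gives
$$L'z=\big(-x,\dots,-x,\ 0,\ (p-1)/p\big)'. \tag{12}$$

**Step 1: the arrays $(A_{ij})$ and $(\Omega_{ij})$, for $2\le i<j\le p$, are linearly independent.** All these entries of $A$ are negative.

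Suppose first that $l\ge p-1$ almost surely. Then $D$ is a nondegenerate random multiple of $zz'$, so $\Omega$ is a positive multiple of $zz'$. Thus $\Omega_{23}>0>\Omega_{2p}$, and independence follows.

Now suppose that $\Pr(l\le p-2)>0$. Since $De_p=(1_{l=p}-a_p)z$, we have
$$\Omega e_p=a_p(B_p-A)\xi,\qquad \xi=Qz.$$
Put $\sigma=x+x/(pt)$, so that $0<\sigma<1$. By (12),
$$\xi_1=-\sigma,\qquad \xi_2=\dots=\xi_{p-2}=-(1+x)\sigma,\qquad \xi_{p-1}=\xi_2+x .$$
Consequently,
$$(e_{p-1}-e_{p-2})'(B_p-B^{(k)})\xi=\begin{cases}0,&k\ge p-1,\\ x-x\sigma/(p-2),&k=p-2,\\ x,&k<p-2.\end{cases}$$
Averaging over $k$ gives $\Omega_{p-1,p}>\Omega_{p-2,p}$. But $A_{p-1,p}=A_{p-2,p}\ne0$, so independence follows again.

**Step 2: perturbations within $\mathcal P$.** Let $X_0$ be as in (11), and fix periods $i<j$. Fill the other periods with fixed distinct treatments from $\{5,\dots,t\}$, which is possible because $t\ge p+2$. Let $s_i,s_j$ range over $\{1,2,3,4\}$, and give the resulting sequence the signed weight $(X_0)_{s_is_j}$. This defines a signed measure $\delta^{ij}$ on $\langle di\rangle$.

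Let $\delta=\sum_{i<j}\lambda_{ij}\delta^{ij}$. Since $X_0$ has zero row sums, for every $p\times p$ matrix $\Gamma$ we have
$$\sum_s\delta_s=0,\qquad \sum_s\delta_sT_s=0,\qquad \sum_s\delta_sT_s'\Gamma T_s=[\Gamma]\,X_0,$$
where $[\Gamma]=\sum_{i<j}\lambda_{ij}(\Gamma_{ij}+\Gamma_{ji})$. Hence $P_0+\epsilon\delta\in\mathcal P$ for small $\epsilon$, provided that
$$[L'AL]=[S'AL]=0. \tag{13}$$

By (12), the coefficient of $\lambda_{1p}$ in $[L'AL]$ is $-2xa_p\neq 0$, and that of $\lambda_{p-1,p}$ is $0$. The coefficient of $\lambda_{p-1,p}$ in $[S'AL]$ is $A_{pp}>0$. So (13) can be met by choosing $\lambda_{1p}$ and $\lambda_{p-1,p}$, whatever the other coefficients are.

The quantities $[S'AS]$ and $[S'\Omega S]$ involve only the $\lambda_{ij}$ with $j<p$. By Step 1, they can be given arbitrary values.

**Step 3: a perturbation that lowers $\kappa$.** By symmetry, $M(P_0)=\operatorname{diag}(A,\alpha B)$ with $\alpha>0$, and the carryover block of $V(P_0)$ has the form $\alpha'B$. Choose $\delta$ satisfying (13), with
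$$[S'AS]=1,\qquad [S'\Omega S]=1+\alpha'/\alpha.$$
The matrix $M$ stays block diagonal, and the period blocks of $M$ and $V$ do not change. The nonzero eigenvalues of $X_0$ are $\pm2$. Therefore
$$\kappa(P_0+\epsilon\delta)-\kappa(P_0)=\operatorname{tr}\big((\alpha B+\epsilon X_0)^{-1}\epsilon X_0\big)=-\frac{8\epsilon^2}{\alpha^2-4\epsilon^2}<0$$
for small $\epsilon\ne0$. This proves (b).

### Part (c)

Suppose that such designs $d_n$ exist. By (4), they are eventually supported on $\mathcal T$, and $\rho(P_{d_n})=O(1/n)$. Pass to a subsequence along which $P_{d_n}\to P\in\mathcal P$. Put
$$\Upsilon=\sum_sp_s\,\mathbb E\big[\operatorname{tr}(R_s'DR_s)\,N_s'DR_s\big],\qquad Y=M(P)^{-1}\Upsilon .$$

**Step 1: $Y\ne0$.** On $\mathcal T$, we have $q_s^k(x)=q_0^k(x)$ for all $k$, and the slopes also agree for $k<p$. Using (2), the carryover block of $\Upsilon$ has trace
$$\tfrac12\sum_{k<p}a_k\big(q_0^k(x)-q_0^p(x)\big)(q_0^k)'(x).$$
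The term $k=1$ vanishes. For $2\le k<p$, both factors following $a_k$ are negative, the first because $Q>0$. So the trace is positive.

**Step 2: $\langle Y,K_s\rangle\ne0$ for some $s\in\mathcal T$.** Let $Y_1,Y_2$ be the period and carryover blocks of $Y$. Both have zero row and column sums. We have
$$\langle Y,K_s\rangle=\langle L'AY_1,T_s\rangle+\sum_{i,j}(S'AL)_{ij}(Y_2)_{s_is_j}.$$
Suppose that this vanishes on $\mathcal T$. Let $s_{p-1}$ range over any two treatments, and let $s_p$ range over any two treatments. Fill the earlier periods with fixed distinct treatments not among these. All four sequences lie in $\mathcal T$.

Take the double difference over these four sequences. Since $(S'AL)_{p-1,p}\neq0$ and $(S'AL)_{p,p-1}=0$, all double differences of $Y_2$ vanish. Hence $Y_2=0$. Changing one entry of a sequence in $\langle di\rangle$ now shows that each row of $L'AY_1$ is constant, and hence zero. So $Y_1=0$, contradicting Step 1.

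Both $K(P_0)$ and $K(P)$ vanish, and $P_0$ has support $\mathcal T$. Hence there are $s'\in\mathcal T$ and $s$ with $p_s>0$ such that
$$\eta:=\langle Y,K_{s'}-K_s\rangle>0.$$
Let $d_n'$ be obtained from $d_n$ by moving one subject from $s$ to $s'$.

**Step 3: $d_n'$ is better for some criterion.** Let $\Phi_A$ be the $A$-criterion, and let $g_\beta$ be as in Section 4, with $g_0(z)=z$. The criteria
$$\Phi_\beta(C)=\Phi_A(C)+g_\beta(\operatorname{tr}C-y^*),\qquad\beta\ge0,$$
are regular. Near $cB$, we have $\Phi_\beta-\Phi_0=-\beta(\operatorname{tr}C-y^*)^2/2$.

Let $\tilde P$ be $P_{d_n}$ or $P_{d'_n}$. By (5), $\operatorname{tr}C(\tilde P)-y^*=O(n^{-2})$. In (8), passing from $\Phi_0$ to $\Phi_\beta$ therefore changes $f(\tilde P)$ by $O(n^{-4})$. It changes $\tilde\Lambda(\tilde P)$ by
$$\frac\beta2\sum_s\tilde p_s\,\mathbb E\big(\operatorname{tr}\tilde R_s'D\tilde R_s\big)^2+O(n^{-2}),\qquad \tilde R_s=R_s-N_sM(\tilde P)^{-1}K(\tilde P).$$
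The quantity $w=\mathbb E(\operatorname{tr}R_s'DR_s)^2$ is the same for all $s\in\mathcal T$. Since $K(\tilde P)=O(1/n)$, the change in $\tilde\Lambda$ equals
$$\beta w/2-2\beta\langle Y,K(\tilde P)\rangle+o(1/n).$$
Now (8) and the continuity of $r$ give
$$\phi_{\Phi_\beta}(d_n')-\phi_{\Phi_\beta}(d_n)=\phi_{\Phi_0}(d_n')-\phi_{\Phi_0}(d_n)+\frac{2\beta\eta}{n^2}+o(n^{-2}).$$
By (4), the difference on the right is $O(n^{-2})$, and it does not involve $\beta$. For a large fixed $\beta$, the left side eventually exceeds $n^{-2}$. This contradicts $\operatorname{Reg}_{\Phi_\beta}(d_n)=o(n^{-2})$. ∎

## 7. Other criteria and exact optima

### The trace criterion

Suppose that $x^*\neq0$, which holds in Zheng's model when $p\le t$. Then Theorem 1 also holds for $\Phi=\operatorname{tr}$, with $\Lambda_\Phi=\kappa$ and with $\mathcal P$ replaced by
$$\{P:u(P)=0,\ K(P)=0\}.$$
Indeed, the proof that $M(P)>0$ used the equation $H(P)=cB$ only to exclude $x^*=0$. The estimate $y^*-f\asymp u+\rho^2$ follows directly from (5) and Hoffman's theorem. The remaining steps are unchanged.

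### Nonsmooth criteria

Let $\psi(X)$ be the directional derivative of $\Phi$ at $cB$ in the direction $X$. Let $\mathcal K$ be the convex cone generated by the matrices $H_s-cB$. Let $\mathbf G_P$ be a centred Gaussian element of $\mathcal H$ with covariance $\sum p_s\operatorname{Cov}(R_s'WR_s)$.

**Proposition 5.** For every criterion, the roundings of any $P\in\mathcal P$ have regret $O(n^{-1/2})$. If $cB$ is the only maximizer of $\Phi$ on $\mathcal C$, as it is for the $E$-criterion, then
$$\sqrt n\,\Big(\max_d\phi_\Phi(d)-\Phi(cB)\Big)\longrightarrow\sup_{P\in\mathcal P,\ \Delta\in\mathcal K}\mathbb E\,\psi(\mathbf G_P+\Delta).$$

*Proof.* The Schur complement is Lipschitz near $G(\mathcal P)$, and $C_d/n$ is bounded. So $\rho(P_d)=O(n^{-1/2})$ implies
$$\mathbb E\|C_d/n-cB\|^2=O(1/n). \tag{14}$$
Concavity and boundedness give $|\Phi(C)-\Phi(cB)|=O(\|C-cB\|)$ on bounded sets. Together with (6), this proves the first claim.

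For the lower bound, write $\Delta=\lambda(H(P')-cB)$ with $\lambda\ge0$ and $P'$ a probability vector. Round $P+\lambda n^{-1/2}(P'-P)$. Then $\hat K=O_p(n^{-1/2})$, and the central limit theorem gives
$$\sqrt n(C_d/n-cB)\Rightarrow\mathbf G_P+\Delta.$$
The directional delta method applies because $\Phi$ is locally Lipschitz. Expectations converge by (14).

For the upper bound, take optimal designs $d_n$. By (6) and (14) applied to a rounding, $f(P_{d_n})\to\Phi(cB)$. Uniqueness and concavity give $C(P_{d_n})\to cB$, so $\rho(P_{d_n})\to0$ by Lemma 2. Consider any subsequence along which $P_{d_n}\to P\in\mathcal P$. Monotonicity and concavity give
$$\sqrt n\big(\Phi(C_{d_n}/n)-\Phi(cB)\big)\le\psi\big(\sqrt n(\hat H-\mathbb E\hat H)+\Delta_n\big),$$
where $\Delta_n=\sqrt n(H(P_{d_n})-cB)\in\mathcal K$. The centred term converges to $\mathbf G_P$ in law and has bounded second moments, so it converges in Wasserstein-1 distance. Since $\psi$ is Lipschitz, the expectation of the right side is $\mathbb E\psi(\mathbf G_P+\Delta_n)+o(1)$. ∎

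### Exactly optimal designs

**Corollary 6.** Suppose that $\mathcal T$ is one orbit and $\mathcal P$ is one point. For each regular $\Phi$ and all large $n$ divisible by $|\mathcal T|$, equal allocation to $\mathcal T$ is the unique maximizer of $\phi_\Phi$.

*Proof.* By Lemma 1, the single point of $\mathcal P$ is the uniform law $P_0$ on $\mathcal T$. By Theorem 1, an optimal design has $P_d=P_0+\delta/n$, where $\delta$ is a bounded integer vector supported on $\mathcal T$ with sum zero. By invariance, the derivative of $\tilde\Lambda$ at $P_0$ along $\delta$ is zero. By (8) and Lemma 2, $d$ loses at least $c_4\|\delta\|^2n^{-2}-o(n^{-2})$ against equal allocation, for some $c_4>0$. So $\delta=0$ for large $n$. ∎

As an example, take Zheng's model with $t=2$, $p=3$ and $0<a_2\le4a_3$. The polynomial $q_{122}$ is minimized at $x=2a_2/(a_2+4a_3)\in(0,1]$. By (10),
$$q_{122}-q_{121}=2a_3x,\qquad q_{122}-q_{112}=a_2(1-x)+\tfrac23a_3x(1+x),\qquad q_{112}-q_{111}=\tfrac23a_3(2-x).$$
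All three differences are positive at this $x$, so $\mathcal T=\{122,211\}$. The period block of $K(P)=0$ forces equal weights. Thus, for each regular criterion and all large even $n$, the design $122/211$ is exactly optimal under dropout.

Finally, the two-period problem can be solved for every $n$. We use the reduction to block designs due to Hedayat and Zhao [2].

**Proposition 7.** Let $p=2$. Give all subjects the same first treatment, and allocate the second treatments as equally as possible. This design maximizes $\phi_\Phi$ for every criterion and every $n$.

*Proof.* Only subjects observed in both periods are informative. Their response differences have mean $\pi_2-\pi_1+\tau_{s_2}+(\gamma-\tau)_{s_1}$. This is a block design whose blocks are indexed by $s_1$. Merging the blocks can only increase the information, so we may take $s_1$ constant.

The information is then a fixed multiple of $\operatorname{diag}(m)-mm'/\mathbf 1'm$, read as $0$ when $m=0$. Here the $m_i$ are independent $\mathrm{Bin}(n_i,a)$ variables, $n_i$ counts the subjects with second treatment $i$, and $a$ is the completion probability. The criterion is a symmetric concave function $g(m)$.

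Suppose that $n_1\ge n_2+2$, and condition on $m_3,\dots,m_t$. Moving one subject from treatment 1 to treatment 2 changes the expectation by $a\,\mathbb E\,h(X,X')$, where
$$h(i,j)=g(i,j+1)-g(i+1,j),$$
and $X\sim\mathrm{Bin}(n_1-1,a)$ and $X'\sim\mathrm{Bin}(n_2,a)$ are independent. The function $h$ is antisymmetric, and it is nonnegative for $i\ge j$. For $i\ge j$, the likelihood-ratio ordering of binomial laws gives
$$\Pr(X=i,X'=j)\ge\Pr(X=j,X'=i).$$
So the change is nonnegative. Repeating such moves leads to the balanced allocation. ∎
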